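\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof for Minimization over Hierarchical Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mizutani proved that a set minimizing a submodular function outside a $k$-hierarchical lattice also minimizes it over an interval, obtained by forcing at most $k$ elements in and at most $k$ elements out.
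We give a short proof that makes no use of submodularity: the complement of a $k$-hierarchical lattice is itself a union of such intervals.
Hence the theorem holds for every set function, with the same bounds.
Its refinement for minimal minimizers and the resulting polynomial-time algorithm follow in a few lines.
The same fact allows a parity family or a prime-power congruency constraint to be imposed in addition.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Throughout, $V$ is a finite set of size $n\ge 1$.
A function $f:2^V\to\mathbb{Z}$ is \textit{submodular} when $f(Y\cup Z)+f(Y\cap Z)\le f(Y)+f(Z)$ for any two sets $Y,Z\subseteq V$.
Given an evaluation oracle, submodular function minimization (SFM) takes polynomial time \cite{gls,iff,schrijver}.

Several kinds of constraints preserve this tractability.
Goemans and Ramakrishnan \cite{gr} treated parity families, among which are the complements of lattices.
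N\"agele, Sudakov, and Zenklusen \cite{nsz} treated cardinality constraints modulo a fixed prime power.
Mizutani \cite{mizutani} added the complements of $k$-hierarchical lattices for fixed $k$, and Fujishige and Mizutani \cite{fm} observed that his structural arguments carry over to ordinal versions of submodularity.
The purpose of this note is to simplify the proof of Mizutani's theorem.

We recall the definitions from \cite{mizutani}.
A \textit{lattice} is a possibly empty subfamily of $2^V$ closed under pairwise union and intersection.
Let $k\ge 1$ be an integer.
A family $\cH\subseteq 2^V$ is a \textit{$k$-hierarchical lattice} if it admits a chain $\emptyset=\cH_0\subseteq\cH_1\subseteq\cdots\subseteq\cH_k=\cH$ such that, for $1\le i\le k$ and $Y,Z\in\cH_i\setminus\cH_{i-1}$,
\begin{equation}
\label{eq:star}
Y\cup Z\notin\cH_{i-1}\ \text{ and }\ Y\cap Z\notin\cH_{i-1}
\quad\Longrightarrow\quad
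Y\cup Z\in\cH_i\ \text{ and }\ Y\cap Z\in\cH_i.
\tag{$*$}
\end{equation}

\begin{example}[{\cite[Example 1.3]{mizutani}}]
\label{ex:union}
Any union of $k$ lattices $\cL_1,\ldots,\cL_k$ is $k$-hierarchical.
Indeed, with $\cH_i:=\cL_1\cup\cdots\cup\cL_i$, two members of $\cH_i\setminus\cH_{i-1}$ lie in $\cL_i$, and so do their union and intersection.
\end{example}

Further examples in \cite{mizutani} are crossing families with $\emptyset$ and $V$ added (for $k=2$), and the family of sets on which a submodular function takes one of its $k$ smallest values.

Our observation is that Mizutani's theorem reflects a property of the constraint alone.
Every set outside a $k$-hierarchical lattice lies in an interval that avoids the whole family and fixes at most $2k$ elements.
A minimizer over the complement is then trivially a minimizer over that interval.

Section \ref{sec:result} states the results and compares our argument with the earlier one.
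The proofs are in Section \ref{sec:proof}.
Section \ref{sec:app} uses the intervals to combine hierarchical constraints with those of \cite{gr,nsz}.

\section{Main Results}
\label{sec:result}
In this section and the next, $\cH$ is a $k$-hierarchical lattice and $\cF:=2^V\setminus\cH$.
As in \cite{mizutani}, two disjoint sets $S,T\subseteq V$ determine the \textit{interval}
\[
[S,T]:=\{Y\subseteq V\mid S\subseteq Y,\ Y\cap T=\emptyset\},
\]
which is a lattice.
We call it a \textit{$k$-interval} if $|S|\le k$ and $|T|\le k$.
Everything in this note follows from the next statement.

\begin{theorem}
\label{thm:cover}
For every $X\in\cF$, there is a $k$-interval $[S,T]$ with $X\in[S,T]\subseteq\cF$.
\end{theorem}

The first consequence is the main theorem of \cite{mizutani}, which is stated there for submodular $f$.

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{mizutani}}]
\label{thm:minimizer}
Let $f:2^V\to\mathbb{Z}$ be an arbitrary function.
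Every minimizer $X^*$ of $f$ over $\cF$ is a minimizer of $f$ over some $k$-interval.
\end{theorem}

We also recover the other two theorems of that paper.
Here ``minimal'' refers to inclusion.

\begin{theorem}[{\cite[Theorem 2.2]{mizutani}}]
\label{thm:minimal}
Let $f:2^V\to\mathbb{Z}$ be submodular.
Every minimal minimizer $X^*$ of $f$ over $\cF$ is the unique minimal minimizer of $f$ over some $k$-interval.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{mizutani}}]
\label{thm:algorithm}
Let $f:2^V\to\mathbb{Z}$ be submodular, and let $\cF$ be nonempty and given by a membership oracle.
If one membership query takes time $\gamma$ and SFM on at most $n$ elements takes time $\tau(n)$, then $f$ can be minimized over $\cF$ in time $O(n^{2k}(\tau(n)+\gamma))$.
\end{theorem}

The proof in \cite{mizutani}, the only one we know of, follows the pattern of \cite{gr,nsz} and has three stages.
An induction along the chain produces $S$ such that all sets between $S$ and $X^*$ belong to $\cF$.
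Passing to complements produces $T$ such that all sets between $X^*$ and $V\setminus T$ belong to $\cF$.
Finally, a local optimality criterion for submodular functions \cite[Theorem 7.2]{fujishige} deals with the members of $[S,T]$ that are incomparable with $X^*$.
The last stage is needed because these members may lie in $\cH$.
For instance, if $V=\{a,b,c,d\}$, $\cH=\{\{a,c\}\}$, $k=1$, and $X^*=\{a,b\}$, then the first two stages may return $S=\{a\}$ and $T=\{d\}$.

We keep Mizutani's idea of eliminating one level of the chain at a time, but choose the new elements of $S$ and $T$ \textit{together}.
This removes the level from the entire interval, so the second and third stages disappear.
The step that makes the choice is classical.
It is the case $k=1$ of Theorem \ref{thm:cover}, which says that a lattice is defined by conditions on at most two elements each.
This goes back to Birkhoff \cite{birkhoff}; see \cite{bp,topkis} for more general forms.
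Its usual proof is the identity \eqref{eq:identity} below, and we include it in full.
The enumeration of intervals in Theorem \ref{thm:algorithm} is that of \cite{gr,nsz,mizutani}, except that we need neither minimal minimizers nor a perturbation of $f$.

\section{Proofs}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We show by induction on $i=0,\ldots,k$ that $X$ lies in an $i$-interval disjoint from $\cH_i$.
For $i=0$, take $[\emptyset,\emptyset]=2^V$.

Let $i\ge 1$, and let $[S,T]$ be an $(i-1)$-interval that contains $X$ and is disjoint from $\cH_{i-1}$.
Then $\cL:=[S,T]\cap\cH_i$ is a lattice: any two of its members, their union, and their intersection all lie in $[S,T]$, hence outside $\cH_{i-1}$, so \eqref{eq:star} applies.

Let $A$ range over the subsets of $X$ of size at most one, and $B$ over the subsets of $V\setminus X$ of size at most one; both ranges include $\emptyset$.
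If every $[A,B]$ contained a set $Y_{A,B}\in\cL$, then we would have
\begin{equation}
\label{eq:identity}
X=\bigcup_{A}\,\bigcap_{B}\,Y_{A,B}\in\cL,
\end{equation}
because $A\subseteq\bigcap_B Y_{A,B}\subseteq X$ for each $A$.
This is impossible, as $X\notin\cH$.
So some $[A,B]$ is disjoint from $\cL$, and $[S,T]\cap[A,B]=[S\cup A,T\cup B]$ is an $i$-interval that contains $X$ and is disjoint from $\cH_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimizer}]
Theorem \ref{thm:cover} gives a $k$-interval with $X^*\in[S,T]\subseteq\cF$.
Since $X^*$ minimizes $f$ over $\cF$, it does so over $[S,T]$.
\end{proof}

This completes the proof of the main theorem.
Submodularity enters only in the remaining two statements.

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Take the same interval, and let $Z$ be any minimizer of $f$ over it.
Since $X^*\cup Z\in[S,T]$, we have
\[
f(X^*\cap Z)\le f(X^*)+f(Z)-f(X^*\cup Z)\le f(X^*).
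\]
As $X^*\cap Z\in[S,T]\subseteq\cF$, the minimality of $X^*$ forces $X^*\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
For each of the $O(n^{2k})$ $k$-intervals $[S,T]$, compute any one minimizer of $f$ over it, by applying SFM to $Z\mapsto f(S\cup Z)$ on the ground set $V\setminus(S\cup T)$.
Among the computed sets that belong to $\cF$, return one of least value.
By Theorem \ref{thm:cover}, one of the intervals is contained in $\cF$ and contains an optimal set.
The set computed for that interval is therefore in $\cF$ and optimal.
\end{proof}

\begin{remark}
Neither of the bounds $|S|\le k$ and $|T|\le k$ can be lowered, even for modular $f$.
Let $V=\{a_1,\ldots,a_k,b_1,\ldots,b_k\}$, and let $\cH$ be the union of the $k$ lattices $\{Y\subseteq V\mid a_i\in Y\Rightarrow b_i\in Y\}$, as in Example \ref{ex:union}.
The only member of $\cF$ is $X^*=\{a_1,\ldots,a_k\}$, and it is the unique maximizer of $f(Y):=|Y\cap X^*|-|Y\setminus X^*|$ over $2^V$.
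Thus $X^*$ minimizes $f$ over $[S,T]$ only if $[S,T]=\{X^*\}$, in which case $|S|=|T|=k$.
\end{remark}

\section{Applications}
\label{sec:app}
The applications in \cite[Section 4]{mizutani}, such as computing the $k$-th smallest value of a submodular function, are consequences of Theorem \ref{thm:algorithm}.
Because our intervals lie entirely in $\cF$, we can also impose a second constraint, provided that it is tractable on intervals.

A family $\cG\subseteq 2^V$ is a \textit{parity family} if, whenever $Y,Z\notin\cG$, either both or neither of $Y\cup Z$ and $Y\cap Z$ belong to $\cG$.
We use the following known results, which play no role in Section \ref{sec:proof}.
A submodular function can be minimized in polynomial time over a nonempty family $\cG$ of either of these types:
\begin{itemize}
\item[(a)] a parity family given by a membership oracle \cite{gr};
\item[(b)] the family $\{Y\subseteq V\mid |Y|\equiv r \pmod m\}$, where $m$ is a fixed prime power \cite[Theorem 1.1]{nsz}.
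\end{itemize}

\begin{corollary}
\label{cor:combine}
Fix $k$, and let $\cF$ be the complement of a $k$-hierarchical lattice, given by a membership oracle.
Let $\cG$ be of type {\rm(a)} or {\rm(b)}, with $\cF\cap\cG\ne\emptyset$.
Then any submodular function $f:2^V\to\mathbb{Z}$ can be minimized over $\cF\cap\cG$ in polynomial time.
\end{corollary}

\begin{proof}
For a $k$-interval $[S,T]$, the map $Z\mapsto S\cup Z$ on subsets of $V\setminus(S\cup T)$ preserves unions and intersections and adds $|S|$ to cardinalities.
Hence $\{Z\subseteq V\setminus(S\cup T)\mid S\cup Z\in\cG\}$ has the same type as $\cG$, and we can minimize $f$ over $[S,T]\cap\cG$ in polynomial time whenever this family is nonempty.
Run this algorithm, up to its time bound, for every $k$-interval, and return the best output that belongs to $\cF\cap\cG$.
If $X^*$ is optimal, then Theorem \ref{thm:cover} gives a $k$-interval with $X^*\in[S,T]\cap\cG\subseteq\cF\cap\cG$.
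The output for that interval is feasible and has value at most $f(X^*)$.
\end{proof}

N\"agele, Sudakov, and Zenklusen \cite{nsz} asked whether SFM is tractable over the intersection of a fixed number of parity families.
Mizutani \cite[Corollary 4.2]{mizutani} gave a positive answer when all of them are complements of lattices.
By Example \ref{ex:union} and Corollary \ref{cor:combine}, one of the families may be an arbitrary parity family.
We do not address the general question.

\end{document}
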